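\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem{fmteo}[lema]{First Main Theorem}
\newtheorem{smteo}[lema]{Second Main Theorem}
\newtheorem{tmteo}[lema]{Third Main Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}

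\begin{document}

\noindent{\bf\LARGE Stable Collapses and Spaces of\\[2pt] Simple Homotopy Types}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Barmak and Minian proved that simple homotopy types of polyhedra
correspond to classes of finite spaces under the addition and removal of weak
points. We show that a single collapse is enough: a map $f:X\to Y$ of finite
spaces induces a simple homotopy equivalence if and only if, for some $n$, the
space $Y\times I^n$ collapses to a copy of $X$ lying over $f$. Here $I$ is the
Sierpi\'nski space. In particular, every homotopically trivial finite space
becomes collapsible after multiplication by a power of $I$.

\noindent We deduce that the bijection of Barmak and Minian is induced by a
homotopy equivalence. The categories of expansions of finite spaces and of
simplicial complexes have homotopy equivalent classifying spaces, and their
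components classify fibrations with simple monodromy. We also determine the
classifying space of the category generated by the distinguished maps. By a
result of Lurie, it is the space of Hatcher's higher simple homotopy theory.
\end{abstract}

\section{Introduction}

In Whitehead's theory \cite{Whi}, two complexes have the same simple homotopy
type when a sequence of collapses and expansions leads from one to the other.
The definition puts no restriction on the shape of this sequence, and it does
not say how two such sequences are related. Both matters have a long history.
The first is behind Zeeman's conjecture \cite{Zee}, and the second is the
subject of Hatcher's higher simple homotopy theory \cite{Hat}.

\medskip

Barmak and Minian \cite{BM1} moved Whitehead's theory to finite topological
spaces, where an elementary collapse deletes one \textit{weak point}. They proved
that McCord's functors $\K$ and $\X$ preserve collapses and induce a bijection
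between the resulting classes of finite spaces and the simple homotopy types of
complexes. They also described the maps which induce simple homotopy
equivalences, as the closure of the \textit{distinguished} maps under the 2-of-3
property up to homotopy. Later work \cite{BM2,Bar,FM} enlarged the supply of
moves and maps which are known to preserve the simple homotopy type.

\medskip

In this paper we deal with the two matters above in the setting of finite
spaces. Let $I=\{0<1\}$, let $\pi:Y\times I^n\to Y$ be the projection and let
$X^{(k)}$ be the $k$-th barycentric subdivision of $X$. Our first result replaces
both the arbitrary sequences of moves and the 2-of-3 closure by one collapse.

\begin{fmteo}
Let $X$ and $Y$ be finite $T_0$-spaces.
\begin{enumerate}
\item[(a)] A map $f:X\to Y$ induces a simple homotopy equivalence if and only if
there are $n\ge 0$ and an embedding $j:X\to Y\times I^n$ such that $\pi j=f$ and
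$Y\times I^n\searrow j(X)$.
\item[(b)] $X$ and $Y$ are simply equivalent if and only if, for some $k$ and
$n$, the space $Y\times I^n$ collapses to a subspace homeomorphic to $X^{(k)}$.
\item[(c)] $Y$ is homotopically trivial if and only if $Y\times I^n$ is
collapsible for some $n$.
\end{enumerate}
\end{fmteo}

The idea of multiplying by cubes comes from PL topology. Dierker \cite{Die} and
Lickorish \cite{Lic} proved that a contractible polyhedron becomes PL collapsible
after multiplication by a cube (see also \cite{Coh2}). The closest result to ours
that we know is due to Adiprasito and Benedetti \cite{AB}, who settled a
conjecture of Oliver: if $C$ is a contractible complex, then the product cell
complex $C\times[0,1]^n$ is collapsible for some $n$. Part (c) is the counterpart
of their theorem for the more restrictive collapses of finite spaces, and it gives
a triangulation of the product which is non-evasive. Part (a) covers every simple
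homotopy equivalence, and subdivides neither its source nor its target. We will see
that $n$ has no computable bound and that the subdivision in (b) cannot be omitted.

\medskip

This precise form of (a) allows us to work with families of spaces. An
\textit{expansion} is an embedding whose target collapses to its image. Let $\cE$
be the category of finite $T_0$-spaces and expansions, and let $\cE_\Delta$ be the
corresponding category of finite simplicial complexes. The bijection of \cite{BM1}
says that the classifying spaces $B\cE$ and $B\cE_\Delta$ have the same
components. We determine their homotopy types. Let $G^s(K)$ be the topological
monoid of simple homotopy equivalences $|K|\to|K|$.

\begin{smteo}
The functors $\K$ and $\X$ induce mutually inverse homotopy equivalences between
$B\cE$ and $B\cE_\Delta$. Moreover
$$B\cE\ \simeq\ \coprod_{[K]}BG^s(K),$$
where $K$ runs through representatives of the simple homotopy types of finite
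complexes.
\end{smteo}

The last section treats the distinguished maps in the same way. Let $\cD$ be the
category of finite $T_0$-spaces and compositions of distinguished maps. It is
contained in the category $\cF$ of those maps $f:X\to Y$ for which the preimage of
every minimal open set $U_y$ is homotopically trivial. Let $J$ be the face poset
of a $1$-simplex.

\begin{tmteo}
\begin{enumerate}
\item[]
\item[(a)] If $f:X\to Y$ lies in $\cF$, then $X\times J^n\to X\to Y$ is a
composition of distinguished maps for all large $n$.
\item[(b)] The inclusion $B\cD\to B\cF$ is a homotopy equivalence.
\end{enumerate}
\end{tmteo}

Lurie \cite{Lur} identifies $B\cF$ with the classifying space of PL fibrations,
which is the central object of higher simple homotopy theory \cite{Hat,WJR}. We
quote this identification in order to interpret the theorem, and none of the three
main theorems depends on it. The results of \cite{BM1}, on the other hand, are used
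throughout.

\section{Preliminaries}

We fix notation and state the results that we need. The references for finite
spaces are \cite{Sto,Mcc,BM1}, and for simple homotopy theory \cite{Coh}.

\medskip

From now on a \textit{space} is a finite $T_0$-space, that is, a finite poset. Maps
are order preserving and open sets are closed downwards. We write
$U_x=\{y\mid y\le x\}$, $F_x=\{y\mid y\ge x\}$, $\hat U_x=U_x\sm\{x\}$ and
$\hat F_x=F_x\sm\{x\}$. Two maps are homotopic if and only if they are joined by a
sequence of maps in which consecutive terms are comparable. Thus a space with a
maximum or a minimum is contractible. If $r:X\to A\subseteq X$ is a retraction with
$r\ge 1_X$ (or $r\le 1_X$), we say that $X$ \textit{retracts upwards} (or
\textit{downwards}) to $A$. In both cases $X$ and $A$ are homotopy equivalent. To
remove points \textit{in increasing order} is to follow a linear extension.

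\medskip

The complex of non-empty chains of $X$ is $\K(X)$ and the face poset of a complex
$K$ is $\X(K)$. We abbreviate $|X|=|\K(X)|$ and $|f|=|\K(f)|$. The space $X$ is
\textit{homotopically trivial} if $|X|$ is contractible, which is weaker than $X$
being contractible. A map $f$ is a \textit{simple equivalence} if $|f|$ is a simple
homotopy equivalence. The subdivision of $X$ is $X'=\X(\K(X))$. It is a functor,
with iterates $X^{(k)}$ and $f^{(k)}$. The map $h:X'\to X$ which takes a chain to
its maximum is natural, and so are its iterates $h^k:X^{(k)}\to X$.

\medskip

A point $x$ is \textit{weak} if $\hat U_x$ or $\hat F_x$ is contractible. It is an
\textit{up beat point} if $\hat F_x$ has a minimum. We write $X\searrow Y$ if $Y$ is
obtained from $X$ by removing weak points one at a time, and $X$ is
\textit{collapsible} if it collapses to a point. \textit{Simply equivalent} spaces
are those related by collapses and their inverses. A map $f:X\to Y$ is
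\textit{distinguished} if every $f^{-1}(U_y)$ is contractible. The map $h$ and the
projections $Y\times Q\to Y$ with $Q$ contractible are distinguished, and $\X(K)$ is
contractible when $K$ is a cone \cite{BM1}. If $x\in X$ is weak, then either the
inclusion $X\sm\{x\}\to X$ or the inclusion of the opposite spaces is distinguished.

\begin{teo}[Barmak and Minian \cite{BM1}]\label{bm}
\begin{enumerate}
\item[]
\item[(a)] If $X\searrow Y$ then $\K(X)\searrow\K(Y)$, and if $K\searrow L$ then
$\X(K)\searrow\X(L)$. Two spaces are simply equivalent if and only if their
complexes have the same simple homotopy type.
\item[(b)] The simple equivalences form the smallest class of maps which contains
the distinguished maps and has the following property: if $gf\simeq u$ and two of
$f,g,u$ are in the class, then so is the third.
\end{enumerate}
\end{teo}

We also borrow from \cite{BM1} the \textit{non-Hausdorff cylinder} $B(f)$ of a map
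$f:X\to Y$. It is the set $X\sqcup Y$, with the given orders on $X$ and $Y$ and with
$x<y$ when $f(x)\le y$. If the points of $X$ are removed in decreasing order, each
one is an up beat point at its turn, so $B(f)\searrow Y$. If the points of $Y$ are
removed in increasing order, then at the turn of $y$ the points below it form
$f^{-1}(U_y)$. Hence $B(f)\searrow X$ when $f$ is distinguished.

\medskip

The following form of simplicial approximation is due to Hardie and Vermeulen
\cite{HV}.

\begin{lema}\label{approx}
\begin{enumerate}
\item[]
\item[(a)] For every continuous $\varphi:|X|\to|Y|$ there are $k$ and
$u:X^{(k)}\to Y$ with $|u|\simeq\varphi|h^k|$.
\item[(b)] If $u,v:X\to Y$ satisfy $|u|\simeq|v|$, then $uh^k\simeq vh^k$ for some
$k$.
\end{enumerate}
\end{lema}
\begin{proof}
The map $\K(h)$ is a simplicial approximation to the identity. For (a), choose a
simplicial approximation $\psi:\K(X^{(k-1)})\to\K(Y)$ to $\varphi$ and take
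$u=h\X(\psi)$. For (b), the maps $\K(uh^{k-1})$ and $\K(vh^{k-1})$ are in the same
contiguity class for large $k$. The functor $\X$ takes contiguous maps to homotopic
maps, so $(uh^{k-1})'\simeq(vh^{k-1})'$. Now compose with $h$.
\end{proof}

\section{Stable Expansions: The First Main Theorem}

We will show that the maps described in the First Main Theorem have the closure
property of \ref{bm}(b). We begin with two collapses of products. The maximum of
$I^n$ is denoted by $\one$.

\begin{lema}\label{prod}
\begin{enumerate}
\item[]
\item[(a)] If $X\searrow Y$, then $X\times I^n\searrow Y\times I^n$.
\item[(b)] For every map $e:X\to I^n$, the map $(1_X,e):X\to X\times I^n$ is an
expansion.
\end{enumerate}
\end{lema}
\begin{proof}
(a) We may assume that $n=1$, that $Y=X\sm\{x\}$ and, by duality, that $\hat U_x$ is
contractible. Remove $(x,0)$ and then $(x,1)$. The points below them form
$\hat U_x\times\{0\}$ and $\hat U_x\times I$ respectively, and both are contractible.

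(b) Let $n=1$. Remove in decreasing order the points $(x,0)$ with $e(x)=1$. At its
turn, the set of points above $(x,0)$ has minimum $(x,1)$. Dually, remove in
increasing order the points $(x,1)$ with $e(x)=0$. What remains is the graph of $e$.
The general case follows by induction, using (a).
\end{proof}

\begin{defi}
A map $f:X\to Y$ is a \textit{stable expansion} if $f=\pi j$ for some $n\ge0$ and
some expansion $j:X\to Y\times I^n$.
\end{defi}

\begin{obs}\label{basic}
Expansions are stable expansions, and stable expansions are simple equivalences.
Since $I^{op}\cong I$, a map $f$ is a stable expansion if and only if $f^{op}$ is one.
Stable expansions are also closed under composition. Indeed, if $j:X\to Y\times I^n$
and $k:Y\to Z\times I^m$ are expansions lying over $f$ and $g$, then $(k\times 1)j$
lies over $gf$ and is an expansion by \ref{prod}(a).
\end{obs}

\begin{prop}\label{dist}
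Every distinguished map is a stable expansion.
\end{prop}
\begin{proof}
Let $f:X\to Y$ be distinguished. Let $e:X\to I^n$ have as coordinates the
characteristic functions of the sets $F_x$, $x\in X$, and one more coordinate which is
constantly $0$. Then $e$ is an embedding which misses $\one$, and $j=(f,e)$ is an
embedding.

Remove from $Y\times I^n$, in any order, the points $(y,t)\notin j(X)$ with
$t\ne\one$. At each step the set of points above $(y,t)$ retracts upwards to
$F_y\times\{\one\}$, so $(y,t)$ is weak. We are left with $j(X)\cup(Y\times\{\one\})$.
This space is $B(f)$, and it collapses to $j(X)$.
\end{proof}

The main step is a cancellation property. Given maps $f:V\to Y$ and $g:V\to W$, we
write $B(f,g)$ for the union of $B(f)$ and $B(g)$ along $V$. No point of $Y$ is
comparable in $B(f,g)$ with a point of $W$.

\begin{prop}\label{cancel}
Let $a:V\to W$ be distinguished and let $f:W\to Y$ be a map. If $fa$ is a stable
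expansion, then so is $f$.
\end{prop}
\begin{proof}
Write $fa=\pi j$, where $j:V\to R=Y\times I^n$ is an expansion, and let
$Z=B(j,a)=V\sqcup R\sqcup W$.

We claim that $Z\searrow W$. First remove the points of $R\sm j(V)$, following the
collapse $R\searrow j(V)$. Let $r$ be one of them and let $R_0\supseteq j(V)$ be the
part of $R$ which is present at its turn. The points above $r$ are the same as in
$R_0$. The points below $r$ are those of $\hat U_r^{R_0}$ together with the $v\in V$
such that $j(v)<r$, and this set retracts upwards to $\hat U_r^{R_0}$ by
$v\mapsto j(v)$. Hence $r$ is still weak. Next remove the points $j(v)$ in increasing
order. Since $j$ is an embedding, the set of points below $j(v)$ has maximum $v$ at
its turn. What remains is $B(a)$, which collapses to $W$.

Now let $C=B(f,1_W)=W_0\sqcup Y\sqcup W_1$, where $W_0$ is the lower copy of $W$ and
$W_1$ is the upper copy. The maps $a:V\to W_0$, $\pi:R\to Y$ and $1:W\to W_1$ define a
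map $p:Z\to C$. It is distinguished, because:
\begin{itemize}
\item for $w\in W_0$, the preimage of $U_w^C$ is $a^{-1}(U_w)$;
\item for $w\in W_1$, the preimage of $U_w^C$ has maximum $w$;
\item for $y\in Y$, the preimage of $U_y^C$ has maximum $(y,\one)$.
\end{itemize}
Let $q:C\to Y$ be the identity on $Y$ and $f$ on both copies of $W$. The space
$q^{-1}(U_y)$ retracts downwards to $U_y^C$, by moving its points in $W_1$ to $W_0$. So
$q$ is distinguished too.

The map $f$ is the composition of the expansion $W\to Z$ with $p$ and $q$. It is a
stable expansion by \ref{dist} and \ref{basic}.
\end{proof}

\begin{coro}\label{closure}
\begin{enumerate}
\item[]
\item[(a)] If $a$ and $fa$ are stable expansions, so is $f$.
\item[(b)] A map homotopic to a stable expansion is a stable expansion.
\item[(c)] If $f$ is a stable expansion, so is $f'$.
\end{enumerate}
\end{coro}
\begin{proof}
(a) The map $a$ is a composition of a homeomorphism, of inclusions which add one weak
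point, and of a projection $\pi$. Each of these maps is distinguished or has a
distinguished opposite. Cancel them one by one, using \ref{cancel} or its dual.

(b) It suffices to consider maps $f_0\le f_1:X\to Y$. They define a map
$H:X\times I\to Y$ with $Hi_t=f_t$, where the inclusions $i_0$ and $i_1$ are expansions
by \ref{prod}(b). By (a) and \ref{basic}, $f_t$ is a stable expansion if and only if $H$
is one.

(c) Subdivision preserves expansions by \ref{bm}(a). Write $f=\pi j$ with $j$ an
expansion, and let $s:Y\to Y\times I^n$ be the expansion $s(y)=(y,\one)$. Since
$\pi's'=1$, part (a) shows that $\pi'$ is a stable expansion. Hence so is $f'=\pi'j'$.
\end{proof}

\begin{prop}\label{left}
Let $f:X\to Y$ and $g:Y\to Z$ be maps. If $g$ and $gf$ are stable expansions, so is $f$.
\end{prop}
\begin{proof}
Applying \ref{approx}(a) to a homotopy inverse of $|g|$, we find $s_0:Z^{(l)}\to Y$ with
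$|gs_0|\simeq|h^l|$. Then $|gs_0g^{(l)}|\simeq|h^lg^{(l)}|=|gh^l|$, and so
$|s_0g^{(l)}|\simeq|h^l|$. By \ref{approx}(b) there is an $m$ with
$s_0g^{(l)}h^m\simeq h^{l+m}$. Put $k=l+m$ and $s=s_0h^m:Z^{(k)}\to Y$. By naturality of
$h$,
$$s\,g^{(k)}\simeq h^k .$$
The maps $h^k$ and $g^{(k)}$ are stable expansions, so $s$ is one by \ref{closure}. Now
$$fh^k=h^kf^{(k)}\simeq s\,g^{(k)}f^{(k)}=s\,(gf)^{(k)} .$$
The last map is a stable expansion. By \ref{closure}, so is $fh^k$, and then so is $f$.
\end{proof}

\begin{fmteo}\label{first}
Let $X$ and $Y$ be finite $T_0$-spaces.
\begin{enumerate}
\item[(a)] A map $f:X\to Y$ is a simple equivalence if and only if it is a stable
expansion.
\item[(b)] $X$ and $Y$ are simply equivalent if and only if, for some $k$ and $n$, the
space $Y\times I^n$ collapses to a subspace homeomorphic to $X^{(k)}$.
\item[(c)] $Y$ is homotopically trivial if and only if $Y\times I^n$ is collapsible for
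some $n$.
\end{enumerate}
\end{fmteo}
\begin{proof}
The stable expansions include the distinguished maps by \ref{dist}. They have the
property in \ref{bm}(b) by \ref{basic}, \ref{closure} and \ref{left}. Therefore every
simple equivalence is a stable expansion, and (a) follows from \ref{basic}.

If $X$ and $Y$ are simply equivalent, there is a simple homotopy equivalence
$|X|\to|Y|$. By \ref{approx}(a) there is a simple equivalence $X^{(k)}\to Y$, to which
we apply (a). If $Y$ is homotopically trivial, any map $*\to Y$ is a simple equivalence
because the trivial group has trivial Whitehead group, and again (a) applies. The
converses in (b) and (c) hold because $h^k$ and $\pi$ are simple equivalences.
\end{proof}

The complex of a collapsible space is non-evasive \cite[Section 5]{BM3}. Thus we obtain

\begin{coro}
A finite complex $K$ is contractible if and only if, for some $n$, the triangulation
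$\K(\X(K)\times I^n)$ of $|K|\times[0,1]^n$ is non-evasive.
\end{coro}

\bigskip

\textbf{Sharpness}

\bigskip

One might hope to bound $n$, to dispense with $k$, or to take $j(x)=(f(x),0)$ when $f$ is
an inclusion. None of this is possible.

\begin{obs}
No computable function of the cardinality of $Y$ bounds the least $n$ in \ref{first}(c).
Such a bound would let us decide whether a complex $K$ is contractible, by testing
finitely many spaces $\X(K)\times I^n$ for collapsibility. This problem is undecidable by
a theorem of Novikov \cite[\S10]{VKF}.
\end{obs}

\begin{ej}
Let $X$ be the four-point model of the circle and let $Y=X'$. These spaces are simply
equivalent. If $Y\times I^n$ collapsed to a copy of $X$, the projection would give a
simplicial homotopy equivalence from the $4$-cycle $\K(X)$ to the $8$-cycle $\K(Y)$. But
a simplicial map between these cycles cannot be onto.
\end{ej}

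\begin{ej}
Let $A$ be homotopically trivial and not contractible, for instance the Wallet of
\cite{BM1}, and let $Y$ be $A$ with a maximum $\omega$ added. The inclusion $A\to Y$ is a
simple equivalence. Suppose that $Y\times I^n\searrow A\times\{0\}$, and let $(\omega,t)$
be the last point of $\{\omega\}\times I^n$ to be removed. At its turn there is nothing
above it, and the set of points below it retracts downwards to $A\times\{0\}$. So it is
not weak, a contradiction.
\end{ej}

\section{The Space of Collapses: The Second Main Theorem}

Consider the categories $\cE\subseteq\cJ\subseteq\cS$ whose objects are the spaces. The
morphisms of $\cS$ are the simple equivalences, and those of $\cJ$ are the simple
equivalences which are embeddings. (To make these categories small, take the underlying
sets to be hereditarily finite.) We will show that the three classifying spaces are
homotopy equivalent, and then compute $B\cS$.

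If $F$ is a functor defined on a poset and $a\le b$, we write $F_{ab}:F(a)\to F(b)$ for
the corresponding morphism. We use the following standard criterion.

\begin{lema}\label{criterion}
Let $\cA$ be a subcategory of a small category $\cC$.
\begin{enumerate}
\item[(a)] Suppose that for every finite poset $P$, every subposet $P_0$ and every functor
$F:P\to\cC$ which takes $P_0$ into $\cA$, there is a zigzag of natural transformations
from $F$ to a functor $P\to\cA$ whose restriction to $P_0$ lies entirely in $\cA$. Then
$B\cA\to B\cC$ is a homotopy equivalence.
\item[(b)] If $\cC$ is non-empty and every functor from a finite poset to $\cC$ is joined
to a constant functor by a zigzag of natural transformations, then $B\cC$ is contractible.
\end{enumerate}
\end{lema}
\begin{proof}
An iterated subdivision of $(\Delta^i,\partial\Delta^i)$ is the nerve of a pair of finite
posets. By Kan's approximation theorem \cite{Kan}, every map
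$(D^i,S^{i-1})\to(B\cC,B\cA)$ is therefore homotopic, as a map of pairs, to one induced by
a functor as in (a). Natural transformations induce homotopies, so this map can be deformed
through maps of pairs into $B\cA$. In the same way, in (b) every map from a sphere to
$B\cC$ is null-homotopic.
\end{proof}

To apply the First Main Theorem to diagrams, we need to choose the embedding $j$
functorially. Let $\Lambda(Y)$ be the set of all maps $Y\to I$, and define
$$TY=Y\times I^{\Lambda(Y)},\qquad \eta_Y:Y\to TY,\qquad
\eta_Y(y)=\big(y,(u(y))_{u\in\Lambda(Y)}\big).$$
For $f:X\to Y$ put $Tf(x,t)=(f(x),(t_{uf})_{u\in\Lambda(Y)})$. Then $T$ is a functor,
$\eta$ is a natural transformation, and $\eta_Y$ is an expansion by \ref{prod}(b).

If $f$ is an embedding, every map $X\to I$ has the form $uf$, so $Tf$ is an embedding as
well. Since $\pi\,Tf=f\pi$, the functor $T$ takes $\cJ$ to itself. We write
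$\eta^k:Y\to T^kY$ for the composition of the maps $\eta_{T^iY}$, $0\le i<k$.

\begin{lema}\label{universal}
If $f:X\to Y$ lies in $\cJ$, then $\eta^kf$ is an expansion for all large $k$.
\end{lema}
\begin{proof}
By \ref{first}(a) there is an expansion $(f,e_1):X\to Y\times I^n$. We have
$T^kY=Y\times I^N$ and $\eta^k=(1_Y,e)$, where each map $Y\to I$ occurs at least $k$ times
among the coordinates of $e$. Since $f$ is an embedding, each map $X\to I$ occurs at least
$k$ times among the coordinates of $ef$. If $k\ge n$, we can therefore reorder the
coordinates so that $\eta^kf=(f,e_1,e_2)$ for some $e_2:X\to I^{N-n}$. This is the
composition
$$X\xrightarrow{\ (1,e_2)\ }X\times I^{N-n}\xrightarrow{\ (f,e_1)\times 1\ }
Y\times I^n\times I^{N-n},$$
and both maps are expansions by \ref{prod}.
\end{proof}

\begin{prop}\label{EJ}
The inclusion $B\cE\to B\cJ$ is a homotopy equivalence.
\end{prop}
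\begin{proof}
Let $F:P\to\cJ$ be a functor on a finite poset. Following a linear extension of $P$ and
using \ref{universal}, choose integers $n(b)\ge0$ such that, whenever $a<b$, we have
$n(a)<n(b)$ and
$$G_{ab}=\eta^{\,n(b)-n(a)}\circ T^{n(a)}F_{ab}\ :\ T^{n(a)}F(a)\longrightarrow T^{n(b)}F(b)$$
is an expansion. By naturality of $\eta$, these maps define a functor $G:P\to\cE$, and the
expansions $\eta^{n(b)}:F(b)\to G(b)$ form a natural transformation. Now apply
\ref{criterion}(a).
\end{proof}

For a functor $F:P\to\cS$ on a finite poset, let $E$ be its Grothendieck construction. This
is the space of pairs $(a,x)$ with $x\in F(a)$, where $(a,x)\le(b,y)$ if $a\le b$ and
$F_{ab}(x)\le y$. Let $E_b=\{(a,x)\mid a\le b\}$, and define $\varepsilon_b:E_b\to F(b)$ by
$\varepsilon_b(a,x)=F_{ab}(x)$.

The map $\varepsilon_b$ is distinguished, since the preimage of $U_y$ has maximum $(b,y)$.
For $a\le b$ we have $\varepsilon_b|_{E_a}=F_{ab}\varepsilon_a$. So $b\mapsto E_b$ is a
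functor $P\to\cJ$ and $\varepsilon$ is a natural transformation in $\cS$.

\begin{prop}\label{JS}
The inclusion $B\cJ\to B\cS$ is a homotopy equivalence.
\end{prop}
\begin{proof}
With the notation above, the inclusions $F(b)\to B(\varepsilon_b)\leftarrow E_b$ are
expansions and are natural in $b$. If $F_{ab}$ is an embedding, then so is
$B(\varepsilon_a)\to B(\varepsilon_b)$. Hence this zigzag lies in $\cJ$ over any subposet on
which $F$ takes values in $\cJ$, and \ref{criterion}(a) applies.
\end{proof}

The next result follows the pattern of the classification theorems of Dwyer and Kan
\cite{DK} and of Waldhausen \cite{Wal} for simplicial sets and weak equivalences.

\begin{prop}\label{SG}
The functor $X\mapsto|X|$ induces a homotopy equivalence $B\cS\simeq\coprod_{[K]}BG^s(K)$.
\end{prop}
\begin{proof}
Let $\cG_m$ be the category whose objects are the spaces, and whose morphisms from $X$ to
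$Y$ are the continuous maps $|X|\times\Delta^m\to|Y|$ which are simple homotopy equivalences
at each point of $\Delta^m$. These categories form a simplicial category in which every
morphism is invertible up to homotopy. Its classifying space, the realization of
$m\mapsto B\cG_m$, is thus homotopy equivalent to $\coprod_{[K]}BG^s(K)$.

By the realization lemma, it is enough to prove that $B\cS\to B\cG_m$ is a homotopy
equivalence for each $m$. By Quillen's Theorem A \cite{Qui}, it is enough to prove that for
each $Y$ the following comma category $\cC$ is contractible. Its objects are the pairs
$(X,\varphi)$ with $\varphi\in\cG_m(X,Y)$. A morphism $(X,\varphi)\to(X_1,\varphi_1)$ is a
simple equivalence $f$ such that $\varphi_1(|f|\times1)=\varphi$. Note that $(Y,pr)$ is an
object, where $pr$ is the projection which forgets $\Delta^m$.

Let $b\mapsto(F(b),\varphi_b)$ be a functor from a finite poset to $\cC$, and define $E$,
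$E_b$ and $\varepsilon_b$ as above. A chain of $E$ whose maximum has first coordinate $a$
lies in $E_b$ exactly when $a\le b$. For $a\le b$, the map
$\varphi_b(|\varepsilon_b|\times1)$ restricts to $\varphi_a(|\varepsilon_a|\times1)$. So
these maps glue to a map $\psi:|E|\times\Delta^m\to|Y|$. By \ref{approx}(a), and since
$\Delta^m$ is contractible, there are a map $u:E^{(k)}\to Y$ and a homotopy
$$\Theta:|E^{(k)}|\times[0,1]\times\Delta^m\to|Y|,\qquad
\Theta_0=\psi(|h^k|\times1),\quad\Theta_1=|u|\,pr .$$

Let $L_b=E_b^{(k)}\subseteq E^{(k)}$, and identify $|L_b\times I|$ with $|L_b|\times[0,1]$.
Restricting $\Theta$, we obtain a diagram which is natural in $b$:
$$(F(b),\varphi_b)\xleftarrow{\ \varepsilon_bh^k\ }(L_b,\Theta_0)\xrightarrow{\ i_0\ }
(L_b\times I,\Theta)\xleftarrow{\ i_1\ }(L_b,\Theta_1)\xrightarrow{\ u\ }(Y,pr).$$
It lies in $\cC$. Indeed, over $L_b$ the map $\Theta_0=\varphi_b(|\varepsilon_bh^k|\times1)$
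is a simple homotopy equivalence at each point of $\Delta^m$. Hence so are $\Theta$ and
$\Theta_1$, and $u|_{L_b}$ is a simple equivalence. By \ref{criterion}(b), $B\cC$ is
contractible.
\end{proof}

It remains to compare with simplicial complexes. The morphisms of $\cE_\Delta$ are the
injective simplicial maps whose target collapses simplicially to their image.

\begin{lema}\label{sd}
Barycentric subdivision induces a map $B\cE_\Delta\to B\cE_\Delta$ homotopic to the identity.
\end{lema}
\begin{proof}
Denote by $\hat\tau$ the vertex of $K'$ given by a simplex $\tau\in K$. Let $M(K)$ be the
usual simplicial cylinder between disjoint copies of $K$ and $K'$. Its simplices are those of
$K$ and the sets $\sigma\cup\{\hat\tau_1,\dots,\hat\tau_r\}$ with
$\sigma\subseteq\tau_1\subsetneq\dots\subsetneq\tau_r$, where $\sigma$ may be empty.
\textit{Deleting} a simplex means removing all the simplices which contain it. This is a
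collapse if the link of the simplex is collapsible.

Delete the vertices $\hat\tau$ in order of increasing dimension of $\tau$. Each link is a
join with the simplex $\tau$, so $M(K)\searrow K$. Alternatively, delete the simplices
$\sigma\in K$ in order of decreasing dimension. Each link is a cone with apex $\hat\sigma$,
so $M(K)\searrow K'$.

Suppose now that $K=L\cup\{S,aS\}$ is an elementary expansion of $L$. Delete from $M(K)$ the
simplices $aS$ and $S$ and then the vertices $\hat S$ and $\widehat{aS}$, in this order. The
first three links are cones with apex $\widehat{aS}$. The last one is $M(a\dot S)$, which
collapses to the cone $a\dot S$. Thus $M(K)\searrow M(L)$.

It follows that $M$ is a functor $\cE_\Delta\to\cE_\Delta$, and that
$K\to M(K)\leftarrow K'$ is a zigzag of natural transformations in $\cE_\Delta$.
\end{proof}

\begin{smteo}\label{second}
The functors $\K$ and $\X$ induce mutually inverse homotopy equivalences between $B\cE$ and
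$B\cE_\Delta$. Moreover $B\cE\simeq\coprod_{[K]}BG^s(K)$.
\end{smteo}
\begin{proof}
The second statement follows from \ref{EJ}, \ref{JS} and \ref{SG}. By \ref{bm}(a), $\K$ and
$\X$ are functors between $\cE$ and $\cE_\Delta$, and $\K\X$ is homotopic to the identity by
\ref{sd}. If $i:\cE\to\cS$ is the inclusion, $h$ is a natural transformation from $i\X\K$ to
$i$. Since $i$ induces a homotopy equivalence, $\X\K$ is homotopic to the identity as well.
\end{proof}

\begin{coro}
The group $\pi_1(B\cE,X)$ is the group of homotopy classes of simple self-equivalences of
$|X|$, and $\pi_i(B\cE,X)\cong\pi_{i-1}(\mathrm{Map}(|X|,|X|),1)$ for $i\ge2$.
\end{coro}

The first statement describes all the relations between deformations. Two zigzags of
expansions from $X$ to $Y$ induce homotopic maps $|X|\to|Y|$ exactly when one can be turned
into the other by composing or factoring expansions, and by inserting or cancelling an
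expansion next to its formal inverse. As examples of the theorem, the homotopically trivial
spaces form a contractible component of $B\cE$, and the finite models of the circle form a
component homotopy equivalent to $BO(2)$.

\section{Distinguished Maps: The Third Main Theorem}

Recall that $\cD$ consists of the compositions of distinguished maps, and $\cF$ of the maps
for which every $f^{-1}(U_y)$ is homotopically trivial. The latter is a category, because by
McCord's theorem \cite{Mcc} a map of $\cF$ restricts to a weak homotopy equivalence over every
open set. We say that a space $A$ is \textit{$\cD$-trivial} if $A\to*$ lies in $\cD$.

\begin{lema}\label{local}
If $f:X\to Y$ is a map such that every $f^{-1}(U_y)$ is $\cD$-trivial, then $f$ lies in $\cD$.
\end{lema}
\begin{proof}
Factor $f$ as $X\to B(f)\to Y$. The second map is distinguished, since the preimage of $U_y$
has maximum $y$. The first one is a composition of inclusions $Z\sm\{z\}\to Z$ in which
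$A=\hat U_z$ is $\cD$-trivial. We show that such an inclusion lies in $\cD$.

Given a map $\varphi:A\to Q$, let $Z_\varphi$ be the space obtained from $Z$ by replacing $z$
with $Q$, as follows. A point $q\in Q$ lies below all the points of $\hat F_z$, and it lies
above the points $a\in A$ with $\varphi(a)\le q$. For $Q=*$ we recover $Z$. The inclusion
$Z\sm\{z\}\to Z_{1_A}$ is distinguished, because the preimage of each minimal open set has a
maximum.

A distinguished map $g:Q\to Q_1$ induces a map $Z_\varphi\to Z_{g\varphi}$, and this map is
distinguished too. Indeed, for $x\in Z\sm\{z\}$ the preimage of $U_x$ has maximum $x$. For
$q\in Q_1$, the preimage of its minimal open set retracts upwards to $g^{-1}(U_q)\subseteq Q$
by $a\mapsto\varphi(a)$. To finish, apply this to each factor of a decomposition of $A\to*$
into distinguished maps.
\end{proof}

Write $J=\{0,1,c\}$ with $0<c>1$. A space $A$ is \textit{stably trivial} if $A\times J^n$ is
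$\cD$-trivial for some $n$. The same then holds for all larger $n$, since the projections are
distinguished. Contractible spaces are stably trivial.

We will use the following observation. If $D\subseteq C$, then $(C\times\{0\})\cup(D\times J)$
is homotopy equivalent to $C$: retract upwards by $(x,1)\mapsto(x,c)$, and then downwards by
$(x,c)\mapsto(x,0)$. The same holds with $0$ and $1$ interchanged.

\begin{lema}\label{stable}
\begin{enumerate}
\item[]
\item[(a)] If $a:V\to W$ is distinguished and $W$ is stably trivial, so is $V$.
\item[(b)] If $A$ is the union of two open sets $A_1$ and $A_2$, and if $A_1$, $A_2$ and
$A_1\cap A_2$ are stably trivial, so is $A$.
\item[(c)] If $Z$ is stably trivial and $v\in Z$ is an up beat point, then $Z\sm\{v\}$ is
stably trivial.
\item[(d)] If $a:V\to W$ is distinguished and $V$ is stably trivial, so is $W$.
\end{enumerate}
\end{lema}
\begin{proof}
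(a) The map $a\times1:V\times J^n\to W\times J^n$ is distinguished.

(b) Consider the map $A\times J^n\to J^{op}$ which takes $(A_1\cap A_2)\times J^n$ to the
minimum $c$, the rest of $A_1\times J^n$ to $0$, and the rest of $A_2\times J^n$ to $1$. For
large $n$ it lies in $\cD$ by \ref{local}. The map $J^{op}\to*$ is distinguished.

(c) Let $W=Z\sm\{v\}$, let $w$ be the minimum of $\hat F_v$, and put $U=U_w^W$ and
$G=\hat U_v\subseteq U$. For an open set $D\subseteq W$, consider the open subspace
$N_D=(W\times\{0\})\cup(D\times J)$ of $W\times J$. Define $g:N_U\to Z$ by
$$g(x,0)=x,\qquad g(x,1)=v,\qquad
g(x,c)=\begin{cases}v&\text{if }x\in G,\\ w&\text{if }x\in U\sm G.\end{cases}$$
This map is order preserving. The preimages of the minimal open sets of $Z$ are
\begin{itemize}
\item $U_y^W\times\{0\}$, for $y\in W$ with $y\not\ge w$;
\item $(U_y^W\times\{0\})\cup(U\times J)$, for $y\ge w$;
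\item $(U\times\{1\})\cup(G\times J)$, for the point $v$.
\end{itemize}
All of them are contractible. So $g$ is distinguished, and $N_U$ is stably trivial by (a).

Suppose that $N_D$ is stably trivial and that $x$ is minimal in $W\sm D$. Then
$N_{D\cup\{x\}}$ is the union of $N_D$ and the contractible open set $U_x^W\times J$. Their
intersection is $(U_x^W\times\{0\})\cup(\hat U_x^W\times J)$, which is contractible. By (b),
$N_{D\cup\{x\}}$ is stably trivial. By induction so is $N_W=W\times J$, and hence so is $W$.

(d) Let $G\subseteq V$ be open and stably trivial, and let $D\subseteq W$ be open with
$a^{-1}(D)\subseteq G$. We prove by induction on the cardinality of $D$ that the open subspace
$G\cup D$ of $B(a)$ is stably trivial. This is clear if $D$ is empty. Otherwise let $w$ be
maximal in $D$. Then $G\cup D$ is the union of $G\cup(D\sm\{w\})$ and the contractible set
$U_w^{B(a)}$, and their intersection is $a^{-1}(U_w)\cup\hat U_w^W$. The inductive hypothesis
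applies to the first of these sets and to the intersection, so (b) gives the claim.

In particular $B(a)$ is stably trivial. Since $W$ is obtained from $B(a)$ by removing up beat
points, (c) completes the proof.
\end{proof}

\begin{prop}\label{trivial}
Every homotopically trivial space is stably trivial.
\end{prop}
\begin{proof}
If $K=L\cup\{S,aS\}$ is an elementary expansion of $L$, then $\X(K)$ is the union of the open
sets $\X(L)$ and $\X(aS)$, which meet in $\X(a\dot S)$. The last two spaces are contractible.
By \ref{stable}(b) and induction, the face poset of a collapsible complex is stably trivial.

Let $A$ be homotopically trivial. By \ref{first}(c) and \ref{bm}(a), the complex
$\K(A\times I^n)$ is collapsible for some $n$, so $(A\times I^n)'$ is stably trivial. Now apply
\ref{stable}(d) to the distinguished maps $(A\times I^n)'\to A\times I^n\to A$.
\end{proof}

\begin{tmteo}\label{third}
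\begin{enumerate}
\item[]
\item[(a)] If $f:X\to Y$ lies in $\cF$, then $X\times J^n\to X\to Y$ lies in $\cD$ for all large
$n$.
\item[(b)] The inclusion $B\cD\to B\cF$ is a homotopy equivalence.
\end{enumerate}
\end{tmteo}
\begin{proof}
(a) The preimage of $U_y$ is $f^{-1}(U_y)\times J^n$. For large $n$ all these spaces are
$\cD$-trivial by \ref{trivial}, and \ref{local} applies.

(b) Let $F:P\to\cF$ be a functor on a finite poset. The maps $F_{ab}\times1_{J^m}$ also lie in
$\cF$. Going through $P$ in decreasing order and using (a), choose integers $n(a)\ge 0$ such
that, whenever $a<b$, we have $n(a)>n(b)$ and
$$G_{ab}=F_{ab}\times pr\ :\ F(a)\times J^{n(a)}\longrightarrow F(b)\times J^{n(b)}$$
lies in $\cD$. Here $pr$ keeps the first $n(b)$ coordinates. These maps define a functor
$G:P\to\cD$. The projections $G(a)\to F(a)$ are distinguished and natural, so
\ref{criterion}(a) applies.
\end{proof}

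\bigskip

\textbf{Higher simple homotopy theory}

\bigskip

Let $\cM$ be the simplicial set whose $m$-simplices are the compact polyhedra in
$\Delta^m\times\mathbb{R}^\infty$ whose projection to $\Delta^m$ is a fibration. Up to passing
to opposite orders, $\cF$ is the category of finite posets and left cofinal maps. Lurie
\cite[Lectures 10--12]{Lur} shows that the nerve of this category is weakly equivalent to
$\cM$. Granting his result, \ref{third} gives
$$B\cD\simeq|\cM| .$$

The space $|\cM|$ maps to the space of the Second Main Theorem by forgetting the PL structure.
The homotopy fibres of this map are components of stable PL $h$-cobordism spaces, which are
governed by the algebraic $K$-theory of spaces \cite{Hat,WJR}. Barmak and Minian proved that the
expansions and the distinguished maps generate the same class under the 2-of-3 property. Theorems
\ref{second} and \ref{third} show that the categories which they generate under composition carry
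different information, and that the difference is measured by these $h$-cobordism spaces.

\end{document}
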